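\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Etzion's Bounds\\ on Coverings of Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etzion proved that for $k\ge3$ the two-dimensional subspaces of
$\F_2^{2k}$ can be covered by $2^{2k}+6(2^k-1)$ subspaces of dimension
$k$. We give a proof of about one page which uses only linear algebra
and the bound on the number of roots of a polynomial. It works over
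every finite field, and it extends to the covering of $r$-dimensional
subspaces for every $r\ge2$. The other constructions of Etzion's paper
are derived from the same lemmas, and the bound
$\cC_2(10,5,3)\le45230$ is improved to $45169$.
\end{abstract}

\section{Introduction}

Fix a prime power $q$ and write $\F_q$ for the field of order $q$. The
$k$-dimensional subspaces of $\F_q^n$ form the \emph{Grassmannian}
$\cG_q(n,k)$, whose size is the Gaussian coefficient
$$
\gauss{n}{k}{q}=\prod_{i=0}^{k-1}\frac{q^{n-i}-1}{q^{k-i}-1}~.
$$
All dimensions below are vector space dimensions over $\F_q$. Subspaces
of dimension one and two are called \emph{points} and \emph{lines}.

A family of $k$-dimensional subspaces of $\F_q^n$, called
\emph{blocks}, is a \emph{$q$-covering design} $\C_q(n,k,r)$ if every
$r$-dimensional subspace lies in some block. The least possible number
of blocks is denoted by $\cC_q(n,k,r)$. These numbers were studied by
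Etzion and Vardy~\cite{EtVa}. They are the covering counterpart of the
constant dimension codes of network coding~\cite{KoKs}, and in dual
form they appear in projective geometry as sizes of blocking
sets~\cite{Met}.

Etzion~\cite{Etz} obtained small coverings by adding blocks to a lifted
maximum rank distance (MRD) code. His general result is
\begin{equation}
\label{eq:main}
\cC_2(2k,k,2)\le 2^{2k}+6(2^k-1),\qquad k\ge3~.
\end{equation}
Our purpose is a simpler proof of~(\ref{eq:main}) and of the bounds
which accompany it. We keep Etzion's plan, but we record of each
subspace of a product $E\times F$ only its projection to $E$ and its
intersection with $F$. The covering problem then becomes a question on
pairs of subspaces. For~(\ref{eq:main}) this question is answered
without a case analysis, once $E$ is identified with $F$.

Section~\ref{sec:known} recalls the known bounds and their proofs.
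Section~\ref{sec:basic} contains our tools. Coverings of lines are
treated in Section~\ref{sec:two}, and coverings of larger subspaces in
Section~\ref{sec:three}. Section~\ref{sec:conclusion} lists two
problems. The complete proof of~(\ref{eq:main}) consists of
Lemmas~\ref{lem:graphs} and~\ref{lem:types} and
Theorem~\ref{thm:lines}.

\section{Known Bounds}
\label{sec:known}

Nothing from this section is used in our constructions. Counting
$r$-dimensional subspaces gives the \emph{covering bound}
$\cC_q(n,k,r)\ge\gauss{n}{r}{q}/\gauss{k}{r}{q}$. It is asymptotically
tight when $q,k,r$ are fixed and $n$ grows, by a probabilistic argument
of Blackburn and Etzion~\cite{BlEt}. The following explicit bounds are
Theorems 13, 14, 16, and 18 of~\cite{Etz}.

\begin{theorem}[Etzion]
\label{thm:etzion}
Inequality~(\ref{eq:main}) holds. Moreover,
$$
\cC_2(7,3,2)\le396,\qquad \cC_2(8,4,3)\le6897,\qquad
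\cC_2(10,5,3)\le45230~.
$$
\end{theorem}

The same paper gives two recursions, which are
Theorems~\ref{thm:rec2} and~\ref{thm:rec3} below.

The original proof of~(\ref{eq:main}) starts from the existence of MRD
codes~\cite{Del,Gab}, the distance of their liftings~\cite{SKK}, and
the theorem that these liftings are subspace transversal
designs~\cite{EtSi}. This covers the lines which avoid a distinguished
subspace. The lines which meet it in a point are covered by means of
six explicit subsets of $\F_2^k$, and the lines inside it by an orbit
argument for a Singer cycle. In our proof the first step is the
solution of two homogeneous equations in three unknowns, and the other
two steps become a single one which needs no group.

Pavese~\cite{Pav} extended the case $k=4$ of~(\ref{eq:main}) and the
bound on $\cC_2(8,4,3)$ to all $q$. He used MRD codes together with a
matching between two spreads, respectively two parallelisms. This is
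the work closest to ours. For $k=3$, a more involved construction on
the Klein quadric, recalled in~\cite[Section~3]{Pav}, has one block
fewer than Theorem~\ref{thm:lines}.

\section{Basic Concepts for the Construction}
\label{sec:basic}

\subsection{The type of a subspace}

Let $1\le r\le k\le m$, let $F=\F_{q^m}$, and let $E$ be a
$k$-dimensional subspace of $F$. We work in the $(k+m)$-dimensional
space $E\times F$. The \emph{projection} and the \emph{kernel} of a
subspace $X$ are
$$
\pi(X)=\{x:(x,y)\in X\text{ for some }y\},\qquad
\kappa(X)=\{y:(0,y)\in X\}~.
$$
The pair $(\pi(X),\kappa(X))$ is the \emph{type} of $X$. We have
$\dim X=\dim\pi(X)+\dim\kappa(X)$.

\begin{lemma}
\label{lem:graphs}
Every $r$-dimensional subspace $X$ with $\kappa(X)=0$ lies in one of
the $q^{rm}$ subspaces of dimension $k$
$$
\bigl\{(x,\;a_0x+a_1x^q+\dots+a_{r-1}x^{q^{r-1}}):x\in E\bigr\},
\qquad a_0,\dots,a_{r-1}\in F~.
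$$
\end{lemma}

\begin{proof}
Require that $a_0x+\dots+a_{r-1}x^{q^{r-1}}=cy$ for each $(x,y)$ in a
basis of $X$. These are $r$ homogeneous linear equations over $F$ in
the $r+1$ unknowns $a_0,\dots,a_{r-1},c$, so there is a nonzero
solution. Both sides are $\F_q$-linear in $(x,y)$, so the relation
holds on all of $X$. If $c=0$, then a nonzero polynomial of degree at
most $q^{r-1}$ vanishes on the $q^r$ elements of $\pi(X)$, which is
impossible. Hence we can scale the solution to have $c=1$.
\end{proof}

We call these subspaces the \emph{graphs}. They are distinct, by the
same count of roots.

Let $\cR$ be a set of pairs $(A,B)$ of subspaces $A\subseteq E$,
$B\subseteq F$ with $\dim A+\dim B=k$. We say that $\cR$ is
\emph{$r$-complete} if for all subspaces $P\subseteq E$ and
$0\ne K\subseteq F$ with $\dim P+\dim K=r$, some $(A,B)\in\cR$
satisfies $P\subseteq A$ and $K\subseteq B$.

\begin{lemma}
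\label{lem:types}
If $\cR$ is $r$-complete, then
$$
\cC_q(k+m,k,r)\le q^{rm}+\sum_{(A,B)\in\cR}q^{(m-\dim B)\dim A}~.
$$
\end{lemma}

\begin{proof}
Take the graphs and, for each $(A,B)\in\cR$ and each linear map
$f:A\to F/B$, the $k$-dimensional subspace
$$
Z_f=\{(x,y)\in A\times F: y+B=f(x)\}~.
$$
Let $\dim X=r$. By Lemma~\ref{lem:graphs} we may assume that
$\kappa(X)\ne0$. Choose $(A,B)\in\cR$ with $\pi(X)\subseteq A$ and
$\kappa(X)\subseteq B$. The rule $x\mapsto y+B$, for $(x,y)\in X$, is a
well defined linear map on $\pi(X)$. If $f$ extends it to $A$, then
$X\subseteq Z_f$.
\end{proof}

\begin{remark}
The graphs form the code of Koetter and Kschischang~\cite{KoKs}, that
is, a lifted Gabidulin code. Their covering property is
known~\cite{EtSi}, and our proof of it is the usual interpolation
argument. Blocks of prescribed type occur in~\cite{EtSi,Etz,Pav} and in
the coset construction of Heinlein and Kurz~\cite{HeKu}.
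\end{remark}

\subsection{Spreads and a coloring of $\cG_2(4,2)$}

The space $\F_{q^t}^2$ is the union of its $q^t+1$ subspaces of rank
one over $\F_{q^t}$. Hence, if $N$ has codimension $2t$ in $F$, there
are $q^t+1$ subspaces of codimension $t$ which contain $N$ and whose
union is $F$. We choose one such family for each $N$ and call it the
\emph{spread over $N$}.

The next lemma is needed only for the numbers $396$ and $6897$. It is
the classical parallelism of PG$(3,2)$; see~\cite{Bak,ZZS}. The formula
in its proof is that of Heering and Taranchuk~\cite{HeTa} for the
function $x^3$.

\begin{lemma}
\label{lem:colors}
The lines of $\F_2^4$ can be colored with seven colors so that each
point is on exactly one line of each color. In particular, each color
has five lines.
\end{lemma}

\begin{proof}
For $v=(x,a)$ and $w=(y,b)$ in $\F_8\times\F_2$ let
$$
\gamma(v,w)=x^2y+xy^2+(ay+bx)^3~.
$$
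This value is symmetric in $v,w$ and does not change when $w$ is
replaced by $v+w$, so it assigns a color to the line $\Span{v,w}$. Also
$\gamma(v,0)=0$. It suffices to show that, for $v\ne0$, the function
$\gamma(v,\cdot)$ takes different values on the eight cosets of
$\Span{v}$. If $a=1$, represent the cosets with $b=0$. Then
$\gamma=(x+y)^3+x^3$, and cubing permutes $\F_8$. If $a=0$, write
$y=xz$. Then $\gamma=x^3(z^2+z+b)$ is additive in $w$, and its kernel
is $\Span{v}$ because $z^2+z+1$ has no root in $\F_8$.
\end{proof}

\section{On the Value of $\cC_q(n,k,2)$}
\label{sec:two}

For $q=2$ the following theorem is~(\ref{eq:main}).

\begin{theorem}
\label{thm:lines}
If $k\ge3$, then
$\displaystyle\cC_q(2k,k,2)\le q^{2k}+q(q+1)\frac{q^k-1}{q-1}$.
\end{theorem}

\begin{proof}
Let $E=F=\F_{q^k}$. For each point $A$ choose a subspace $N_A$ of
codimension two \emph{which contains $A$}. Let $\cR$ consist of the
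pairs $(A,B)$, where $B$ is one of the $q+1$ hyperplanes through $N_A$.

Given $P$ and $K\ne0$ with $\dim P+\dim K=2$, write
$K=K'\oplus\Span{u}$ with $u\ne0$. Then $A=P+K'$ is a point. Some
hyperplane $B$ through $N_A$ contains $u$, and it contains $K'$ since
$K'\subseteq A\subseteq N_A$. So $\cR$ is $2$-complete. Each pair
contributes $q$ blocks in Lemma~\ref{lem:types}.
\end{proof}

The range of $k$ cannot be enlarged: $\F_2^4$ has $35$ lines, while the
right side of~(\ref{eq:main}) is $34$ for $k=2$.

\begin{theorem}
\label{thm:396}
$\cC_2(7,3,2)\le396$.
\end{theorem}

\begin{proof}
Let $k=3$ and $m=4$. Color the lines of $F$ by Lemma~\ref{lem:colors},
and give the seven colors to the seven points of $E$. Let $\cR$ consist
of the $35$ pairs (point of $E$, line of $F$) of equal color. If $P$
and $K$ are points, then $K$ is on a line with the color of $P$. If
$P=0$, then the line $K$ has the color of some point of $E$. So $\cR$
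is $2$-complete, and Lemma~\ref{lem:types} gives $2^8+35\cdot4=396$.
\end{proof}

The first recursion~\cite[Theorem~15]{Etz} needs only
Lemma~\ref{lem:graphs}. The construction is Etzion's.

\begin{theorem}
\label{thm:rec2}
Let $n\ge2k$, and let $\dS$ be a design $\C_2(n-k+1,k,2)$ with exactly
$c$ blocks in a hyperplane $U$. Then
$$
\cC_2(n,k,2)\le2^{2(n-k)}+(2^k-1)(|\dS|-c)+c~.
$$
\end{theorem}

\begin{proof}
Let $m=n-k$ and identify $U$ with $0\times F$. For each point $A$ of
$E$, extend this identification to place a copy of $\dS$ on
$A\times F$. All copies share the $c$ blocks in $0\times F$. A line
with nonzero kernel lies in some $A\times F$, and any other line lies
in a graph.
\end{proof}

\subsection{The density of the coverings}

The covering bound for $\cC_q(2k,k,r)$ is a product of $r$ factors,
each at least $q^k$. Hence the ratio between the bound of
Theorem~\ref{thm:lines} and the covering bound tends to $1$ as $k$
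grows. For $k=3$ we recover~\cite[Corollary~3]{Etz}.

\begin{cor}
For even $m\ge4$ let $g_m=2^m(2^m-1)/12$ and
$c_m=3(g_4+g_6+\dots+g_{m-2})$, with $c_4=0$. Then
$\cC_2(m+3,3,2)\le4^m+7g_m+c_m$.
\end{cor}

\begin{proof}
We claim that there is a design which consists of the $4^m$ graphs,
$g_m$ blocks with projection $A$ for each point $A$ of $E$, and $c_m$
blocks in $0\times F$. For $m=4$ use Theorem~\ref{thm:396}. Given such
a design and a line $L$ of $E$, the hyperplane $L\times F$ contains
$c_m+3g_m=c_{m+2}$ blocks, and the number of other blocks is
$4^m+4g_m=g_{m+2}$. The construction of Theorem~\ref{thm:rec2} now
gives the design for $m+2$.
\end{proof}

The ratio to the covering bound tends here to
$\bigl(1+\frac{7}{12}+\frac{1}{60}\bigr)\cdot\frac{21}{32}=1.05$.

\section{On the Value of $\cC_q(n,k,r)$ for $r\ge3$}
\label{sec:three}

The proof of Theorem~\ref{thm:lines} is the case $t=1$ of the next
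one. Bounds of this kind for $r>3$ were asked for
in~\cite[Research problem~71]{EtzP}, and we are not aware of an earlier
statement of this one.

\begin{theorem}
\label{thm:general}
If $t\ge1$ and $k\ge3t$, then
$$
\cC_q(2k,k,t+1)\le q^{(t+1)k}+q^{t^2}(q^t+1)\gauss{k}{t}{q}~.
$$
\end{theorem}

\begin{proof}
Let $E=F=\F_{q^k}$. For each $t$-dimensional subspace $A$ choose
$N_A\supseteq A$ of codimension $2t$, and pair $A$ with the members of
the spread over $N_A$. Given $P$ and $K\ne0$ with $\dim P+\dim K=t+1$,
write $K=K'\oplus\Span{u}$ with $u\ne0$, and choose a $t$-dimensional
$A\supseteq P+K'$. A member of the spread over $N_A$ which contains $u$
contains $K$. So the set of pairs is $(t+1)$-complete, and each pair
contributes $q^{t^2}$ blocks in Lemma~\ref{lem:types}.
\end{proof}

For fixed $q$ and $t$ the second term is $O(q^{tk})$, so these designs
too are asymptotically optimal. When $t=2$, the values $k=4$ and $k=5$
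are outside the range of the theorem. They are the two remaining
parameter sets of Theorem~\ref{thm:etzion}. In both we include the pair
$(0,F)$, which contributes one block and settles the case $P=0$.

\begin{theorem}
\label{thm:6897}
$\cC_2(8,4,3)\le6897$.
\end{theorem}

\begin{proof}
Let $E=F=\F_{16}$, with the lines colored by Lemma~\ref{lem:colors}.
Let $\cR$ consist of $(0,F)$ and the $7\cdot5^2=175$ pairs of lines of
equal color. If $P,K\ne0$ and $\dim P+\dim K=3$, then one of them is a
line and the other is a point, which lies on a line of the same color.
So $\cR$ is $3$-complete, and Lemma~\ref{lem:types} gives
$2^{12}+175\cdot16+1=6897$.
\end{proof}

The designs in Theorems~\ref{thm:396} and~\ref{thm:6897} are Etzion's,
and the last proof is a condensed form of Pavese's. The next design is
different from the one in~\cite{Etz}, which is obtained by recursion
from an auxiliary $\C_2(7,5,3)$.

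\begin{theorem}
\label{thm:45169}
$\cC_q(10,5,3)\le q^{15}+q^4(q^2+1)\gauss{5}{2}{q}+1$. In particular,
$\cC_2(10,5,3)\le45169$.
\end{theorem}

\begin{proof}
Let $E=F=\F_{q^5}$. The map $\delta(x,y)=x^qy-xy^q$ is alternating and
$\F_q$-bilinear. For $x\ne0$ it vanishes exactly when $y/x\in\F_q$.
Hence each line $A=\Span{x,y}$ determines a point
$N_A=\Span{\delta(x,y)}$, which has codimension four. Let $\cR$ consist
of $(0,F)$ and the pairs $(A,B)$, where $A$ is a line and $B$ is in the
spread over $N_A$.

If $P$ is a line and $K$ is a point, take $A=P$ and a member of its
spread which contains $K$. Now let $P=\Span{x}$ be a point and $K$ a
line. The image of $y\mapsto\delta(x,y)$ is a hyperplane of $F$, so it
meets $K$ nontrivially. Thus some line $A=\Span{x,y}$ has
$N_A\subseteq K$. Write $K=N_A\oplus\Span{u}$. A member of the spread
over $N_A$ which contains $u$ contains $K$. So $\cR$ is $3$-complete,
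and Lemma~\ref{lem:types} applies. For $q=2$ the bound is
$32768+80\cdot155+1=45169$.
\end{proof}

This completes the proof of Theorem~\ref{thm:etzion}. It remains to
verify the second recursion~\cite[Theorem~17]{Etz}. Again the
construction is Etzion's.

\begin{theorem}
\label{thm:rec3}
Let $k\ge3$ and $n\ge2k$, and let $\dS$ be a design $\C_2(n-k+2,k,3)$.
Let $U_0$ be a subspace of codimension two, let $U_1,U_2,U_3$ be the
hyperplanes through it, and let $c_i$ be the number of blocks in $U_i$.
Then
\begin{align*}
\cC_2(n,k,3)\le{}&2^{3(n-k)}
+\gauss{k}{2}{2}(|\dS|-c_1-c_2-c_3+2c_0)\\
&+(2^k-1)(c_1-c_0)+\cC_2(n-k,k,3)~.
\end{align*}
\end{theorem}

\begin{proof}
Let $m=n-k$ and identify $U_0$ with $0\times F$. Each point of $E$ is
on at least three lines and each line has three points. By Hall's
theorem we can therefore assign distinct lines $L_A\supset A$ to the
points $A$ of $E$. Place a copy of $\dS$ on $L\times F$ for every line
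$L$ of $E$, in such a way that $U_1$ becomes $A\times F$ when $L=L_A$.
From the copy on $L\times F$ keep the $|\dS|-c_1-c_2-c_3+2c_0$ blocks
with projection $L$. If $L=L_A$, keep also the $c_1-c_0$ blocks with
projection $A$. Add the graphs and a smallest covering of $0\times F$.

Let $\dim X=3$. If $\pi(X)$ has dimension three or zero, then $X$ lies
in an added block. If $\pi(X)$ is a line $L$, then $X$ lies in a block
of the copy on $L\times F$. If $\pi(X)$ is a point $A$, then $X$ lies
in a block of the copy on $L_A\times F$. In both cases the projection
of this block contains $\pi(X)$, so the block was kept.
\end{proof}

\section{Conclusion and Problems for Future Research}
\label{sec:conclusion}

All the bounds in Theorem~\ref{thm:etzion} were obtained from
Lemma~\ref{lem:types} by naming a suitable set of pairs of subspaces.
Two questions are left open.

\begin{enumerate}
\item Does the bound of Theorem~\ref{thm:general}, increased by one,
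hold also for $2t\le k<3t$? For $t=2$ it does, by~\cite{Pav} and
Theorem~\ref{thm:45169}.

\item Lemma~\ref{lem:graphs} needs $k\le m$, that is, $n\ge2k$. Is
there an equally simple replacement for it when $n<2k$? A related
question is raised in~\cite[Section~7]{Etz}.
\end{enumerate}

\end{document}
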